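# Nonlinear stability of Bianchi type-I cosmological models in f(T) gravity under inhomogeneous perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of Bianchi type-I universes in $f(T)$ gravity with a massless scalar field, for perturbations that are both nonlinear and inhomogeneous. The perturbations have Gowdy symmetry, and the tetrad may carry any local boost and rotation compatible with it. The field equations reduce to a wave system of Kirchhoff type, closed by a spatially averaged Friedmann equation. For a class of functions $f$ containing standard dark energy models, we prove that every expanding Bianchi type-I solution is stable to the future. We also prove that plane-symmetric data of any size give geodesically complete, asymptotically de Sitter futures. In Born–Infeld gravity the same holds for all Gowdy data, with gravitational waves of arbitrary amplitude. Finally, in a model that reproduces the law $q=-1+\beta H$, arbitrarily small inhomogeneities replace $\beta$ by $\beta/3$ in the late-time relation between $H$ and the scale factor.

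## I. Introduction

The accelerated expansion of the Universe may be caused by dark energy or by a change in the law of gravity. Teleparallel gravity offers a simple change of the second kind, in which the torsion scalar $T$ in the action is replaced by a function $f(T)$ [1–3]. A model of this kind must explain why the Universe becomes isotropic, and the explanation must survive perturbations.

Koussour and Bennai [4] examined this question for a Bianchi type-I metric with two equal scale factors. They took $f$ linear, imposed the deceleration parameter $q=-1+\beta H$, and found that linear homogeneous perturbations of the scale factors decay.

For nonlinear $f$, the homogeneous problem was studied by Paliathanasis et al. [5], Skugoreva and Toporensky [6], and Golovnev and Hemida [7]. Inhomogeneous perturbations were treated at linear order by Izumi and Ong [8] and, on Bianchi type-I backgrounds, by Danieli and De Felice [9]. These works do not settle nonlinear stability, because some Lorentz modes are absent from the linear equations and the full theory has examples of non-unique evolution [10]. In general relativity with a positive cosmological constant, by contrast, isotropization is known for homogeneous models [11] and for large Gowdy data [12, 13]. We know of no published counterpart of the latter results with $f_{TT}\neq0$.

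In this paper we prove such a counterpart. No expansion law is imposed and nothing is linearized. Within Gowdy symmetry on the three-torus, we obtain global existence, geodesic completeness and isotropization:

- for all data near any expanding Bianchi type-I solution, however anisotropic;
- for all plane-symmetric data, and all data near them;
- for all data, if $f$ is of Born–Infeld type.

Three ingredients come from earlier work. Areal time is standard for Gowdy spacetimes [14]. The antisymmetric field equation appears in [15] for diagonal planar tetrads. Our higher-order energy adapts Pokhozhaev's functional for the Kirchhoff equation [16], in the general form given by Boiti and Manfrin [17].

Sect. II fixes the theory and Sect. III derives the reduced equations. Sect. IV solves the initial value problem and gives bounds valid for every solution. Sect. V proves stability and returns to the law of [4]. Sect. VI collects the conclusions.

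## II. Formalism of f(T) gravity

We use the signature $(-+++)$, units $8\pi G=1$ and a vanishing spin connection. The action for the tetrad $e_a$ and a massless scalar field $\psi$ is

$$\mathcal S=-\frac12\int\left[f(T)+g^{\mu\nu}\partial_\mu\psi\,\partial_\nu\psi\right]\sqrt{-g}\,d^4x .\tag{1}$$

The scalar field is a stiff perfect fluid wherever its gradient is timelike, and vacuum is included. Only $d\psi$ enters, so $\psi$ may be multivalued. In terms of the Levi-Civita connection, the torsion scalar is

$$T=-R-2\,\nabla\cdot V,\qquad V=\eta^{ab}(\nabla\cdot e_a)\,e_b .\tag{2}$$

With this sign, opposite to that of [4], a flat Friedmann universe has $T=6H^2$. We put

$$F=f_T,\qquad U=\tfrac12(f-TF),\qquad \Theta=TF-\tfrac12f=\tfrac12TF-U,\tag{3}$$

so that

$$dU=-\tfrac12T\,dF,\qquad d(FU)=-\Theta\,dF.\tag{4}$$

The homogeneous Friedmann equation is $\Theta(T)=\rho$.

We call $f$ **admissible** if it is smooth on an open interval $\mathcal I\subset(0,\infty)$, with right endpoint $T_1\le\infty$, and satisfies three conditions:

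1. $f_T>0$ and $2\Theta_T=f_T+2Tf_{TT}>0$ on $\mathcal I$;
2. $\Theta(T_*)=0$ for some $T_*=6H_*^2\in\mathcal I$;
3. $ff_T\to\infty$ as $T\to T_1$.

The first condition says that the gravitational coupling is positive and that $T$ grows with the density. The second gives a de Sitter solution. We consider solutions with $T\in\mathcal I$.

For $\Lambda,\alpha_0>0$, admissible examples are $T+2\Lambda$, $T+\alpha_0T^2+2\Lambda$, $Te^{\alpha_0/T}$, and $T+\alpha_0T^p$ with $p<1/2$. Another is the Born–Infeld model [1] with a cosmological term,

$$f=c_0-c_1\sqrt{T_1-T},\qquad c_0>c_1\sqrt{T_1}>0.\tag{5}$$

On $[T_*,T_1)$ we have $0<f\le2Tf_T$. Condition 1 then gives $f_T^2+ff_{TT}>0$, so $ff_T$ is strictly increasing. We write

$$m_*=\tfrac14(ff_T)(T_*)=(FU)(T_*)=3H_*^2F(T_*)^2 .$$

## III. Metric and field equations

Let $x,y,z$ be coordinates on the three-torus. A configuration is *Gowdy symmetric* if it is invariant under translations in $y,z$, and under $(y,z)\to(-y,-z)$ combined with $(e_2,e_3)\to(-e_2,-e_3)$. Then $e_0,e_1$ are combinations of $\partial_t,\partial_x$, and $e_2,e_3$ are combinations of $\partial_y,\partial_z$. All coefficients, and $\psi$, depend only on $(t,x)$. Since the symmetry group is compact, the full field equations are equivalent to stationarity of (1) within this class [18].

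The metric has the form $g=\gamma+r\,\mathsf M(\Phi)$. Here $\gamma$ is a metric in the $(t,x)$ plane, and $\mathsf M$ is a metric of unit determinant in the $(y,z)$ plane. Such matrices $\mathsf M$ form the hyperbolic plane, with line element $\frac12\mathrm{tr}(\mathsf M^{-1}d\mathsf M)^2$. The map $\Phi$ into this plane describes the two gravitational wave polarizations. Plane symmetry means that $\Phi$ is constant.

The vectors $e_2,e_3$ are divergence free. Hence $V=V_\gamma+\nabla\ln r$, where $V_\gamma$ is the vector (2) of the two-dimensional frame $(e_0,e_1)$. We also have

$$R_\gamma=-2\,\mathrm{div}_\gamma V_\gamma,\qquad R=R_\gamma-\frac{2\,\Box_\gamma r}{r}+\frac{|\nabla r|^2}{2r^2}-\frac12|\nabla\Phi|^2 .$$

Substituting in (2), we find

$$T=-\frac{2V_\gamma(r)}{r}-\frac{|\nabla r|^2}{2r^2}+\frac12|\nabla\Phi|^2.\tag{6}$$

The rotation angle of $(e_2,e_3)$ has dropped out.

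We consider expanding solutions, for which $r$ is a time function, and take $t=r$. Write

$$\gamma=-N^2dt^2+A^2(dx+S\,dt)^2,\qquad E_0=N^{-1}(\partial_t-S\partial_x),\qquad E_1=A^{-1}\partial_x.$$

The frame $(e_0,e_1)$ is a boost of $(E_0,E_1)$ with some rapidity $\lambda(t,x)$. This boost adds $E_0(\lambda)E_1-E_1(\lambda)E_0$ to $V_\gamma$. With a dot for $\partial_t$, Eq. (6) becomes

$$T=\frac{2\left(\dot A-(SA)_x\right)}{tN^2A}+\frac{2\lambda_x}{tNA}+\frac1{2t^2N^2}-\frac12|E_0\Phi|^2+\frac12|E_1\Phi|^2.\tag{7}$$

Variation of $\lambda$ gives the antisymmetric field equation $F_x=0$. By (4), also $U_x=0$. The other variations agree with those of

$$-tNA\left(\tfrac12FT+U+\tfrac12|\nabla\psi|^2\right),$$

with $F(t)$ and $U(t)$ held fixed. The equation for $r$ follows from the others by diffeomorphism invariance, since $\dot r\ne0$.

After varying, we set $S=0$ and introduce

$$\nu=\frac{N^2}{F^2},\quad b=\frac{AF}{N},\quad P=\dot\Phi,\quad Q=\frac{\Phi_x}{b},\quad X=\frac{\dot\psi}{F},\quad Y=\frac{\psi_x}{b},$$

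$$\varepsilon=\tfrac14\left(|P|^2+F^2|Q|^2\right)+\tfrac12F\left(X^2+Y^2\right),\qquad \kappa=2tFU\nu .$$

Let $\partial=b^{-1}\partial_x$ and $D=b^{-1}D_x$, where $D_t,D_x$ are covariant derivatives along $\Phi$. The variations of $N$, $A$ and $S$ give

$$\frac{\dot A}{A}=-\frac1{4t}+\frac\kappa2+t\varepsilon,\qquad \frac{\dot\nu}{\nu}=-\frac1{2t}-\kappa+2t\varepsilon,\tag{8}$$

$$\partial\ln\nu=t\,(P\cdot Q+2XY).\tag{9}$$

It follows from (8) that $\dot b=\kappa b$. The variations of $\Phi$ and $\psi$, together with the equality of mixed derivatives, give

$$\begin{aligned}D_tP&=F^2DQ-(\kappa+1/t)P,& D_tQ&=DP-\kappa Q,\\ \dot X&=F\partial Y-(\kappa+1/t)X,& \dot Y&=F\partial X-\kappa Y.\end{aligned}\tag{10}$$

Finally, eliminating $\dot A$ from (7), we get

$$\lambda_x=tb\left[\nu\,\Theta(T)-\tfrac12F|Q|^2-\tfrac12(X^2+Y^2)\right].\tag{11}$$

From now on, $\oint$ denotes integration over the $x$-circle with measure $b\,dx$, and $\|\cdot\|$ is the corresponding $L^2$ norm.

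If $f_{TT}\neq0$, then $F_x=0$ gives $T=T(t)$. If $T$ does vary on a slice, $f$ is affine on its range. We may then replace $T$ by its average with weight $\nu$, which has the same $F$ and $U$. In either case the periodicity of $\lambda$ yields the **averaged Friedmann equation**

$$\Theta(T)=\tfrac12f_T(T)\,\Gamma+\bar\rho,\tag{12}$$

$$W=\oint\nu,\qquad \Gamma=\frac{\|Q\|^2}{W},\qquad \bar\rho=\frac{\|X\|^2+\|Y\|^2}{2W}.$$

Conversely, given a solution of (8)–(10) and (12), Eq. (11) defines a periodic boost. The resulting tetrad has torsion scalar $T(t)$ and solves all the field equations. An additive function of $t$ in $\lambda$ remains free, as does the rotation angle. These are remnant symmetries [19] and do not affect the metric.

By (12), the coefficient $F^2$ in the equation for $\Phi$ depends on $\|Q\|^2$. The gravitational waves therefore obey an equation of Kirchhoff type.

## IV. Solutions of the field equations

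### A. The initial value problem

At any root of (12) we have $T\ge T_*$ and $f_T\,(T-\Gamma/2)=f/2+\bar\rho>0$. Thus $0<T-\Gamma/2\le T$. The $T$-derivative of the left side of (12) minus the right side is therefore

$$\mathcal D=\tfrac12f_T+(T-\tfrac12\Gamma)f_{TT}\ \ge\ \min\{\tfrac12f_T,\Theta_T\}>0.\tag{13}$$

Every root is an upward crossing, so there is at most one. It depends smoothly on $(\Gamma,\bar\rho)$, and we write $1/F=\varphi(\Gamma,\bar\rho)$. Implicit differentiation gives

$$\varphi_\Gamma=-\frac{f_{TT}}{2F\mathcal D},\qquad \varphi-\Gamma\varphi_\Gamma=\frac{\Theta_T}{F\mathcal D}>0.\tag{14}$$

*Initial data* are smooth fields at some $t_0>0$ that satisfy (9) and for which (12) has a root. They can be arbitrarily large. To construct them, choose any fields with $\oint(P\cdot Q+2XY)=0$ and $(Q,X,Y)\not\equiv0$. Equation (9) fixes $\nu$ up to a constant factor. This factor can be chosen so that any prescribed $T\in(T_*,T_1)$ solves (12).

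The hyperbolic plane has a global orthonormal frame with constant connection coefficients. In this frame, $Z=(P,Q,X,Y)$, $\ln b$ and $\ln\nu$ satisfy a closed symmetric hyperbolic system. The symmetrizer gives $Q$ the weight $F^2$ and all other variables the weight $1$.

The only nonstandard feature is that $F$ and $U$ are smooth functions of three spatial integrals. On bounded sets of the Sobolev space $H^2(S^1)$, these integrals are Lipschitz in the $L^2$ norm. Their time derivatives are controlled by the $L^2$ norm of the time derivative of the unknowns. The usual iteration, bounded in $H^j$ for $j\ge2$ and contracting in $L^2$, therefore applies unchanged [20].

It gives a unique smooth solution on a maximal interval $[t_0,t_+)$, depending continuously on the data in $H^2$. The solution can be continued as long as its $H^2$ norm is bounded and $T$ stays in a compact subset of $\mathcal I$.

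The map $\Phi$ is recovered from $\dot\Phi=P$. The equation for $Q$ is the integrability condition that preserves $bQ=\Phi_x$, and the same holds for $\psi$. The constraint (9) is also preserved, because the difference $\mathcal C$ of its two sides obeys $\dot{\mathcal C}=-2\kappa\mathcal C$.

### B. Bounds valid for every solution

Define

$$\mathcal E=\oint\varepsilon,\qquad \mathcal E_0=\tfrac14\|P\|^2+\tfrac12F\|X\|^2,\qquad \eta=\frac{\mathcal E}{W},\qquad m=FU+\eta .$$

The positive constants $c,C$ below depend only on $f$, on $t_0$, and on upper bounds for $m$, $|\ln b|$ and $|\ln\nu|$ at $t_0$. In particular they do not depend on $t_+$. The symbol $\asymp$ denotes two-sided bounds with such constants.

From (8), (10) and (12), we obtain

$$\dot{\mathcal E}=-\oint\kappa\varepsilon-\frac{2\mathcal E_0}{t}+W\Theta\dot F,\qquad \dot W=-\frac W{2t}+2t\oint\nu\varepsilon.\tag{15}$$

The derivative $\dot F$ is not controlled by the energy. By (4), however, it cancels in $\dot m$:

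$$W\dot m=\frac{\mathcal E-4\mathcal E_0}{2t}-2tm\oint\nu\varepsilon.\tag{16}$$

Moreover, $\eta\ge\frac14F^2\Gamma+F\bar\rho\ge\frac12F\Theta$. Hence

$$m\ge FU+\tfrac12F\Theta=\tfrac14ff_T\ge m_*>0.\tag{17}$$

**A Lyapunov function.** Equation (8) gives $\partial_t(1/\nu)\le1/(2t\nu)+2tm$. Therefore $1/\nu\le t^2u$, where $u(t)$ solves

$$t\dot u=2m-\tfrac32u,\qquad u(t_0)=t_0^{-2}\max_x\,\nu(t_0,x)^{-1}.$$

Inserting this bound in (16), we find

$$t\dot m\le\frac\eta2\left(1-\frac{4m}{u}\right).\tag{18}$$

Let $M=\max\{m,u/2\}$. When $m\ge u/2$, Eq. (18) gives $t\dot m\le-\eta/2$. When $u/2\ge m$, we have $t\dot u\le-u/2$. Thus $M$ is nonincreasing.

By (17) and condition 3, $T$ remains in a compact interval $[T_*,T_2]\subset\mathcal I$. It follows that $F\asymp1$, that $\mathcal D\ge c$, and that $\varphi$ has bounded derivatives along the solution.

**Decay of $m$.** Put $\delta=m-m_*$. The inequalities $\eta\ge F\Theta/2$ and (17) give $T-T_*\le C\min\{\eta,\delta\}$. By (4), $|FU-m_*|\le C(T-T_*)^2$. Consequently

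$$|\delta-\eta|\le C\min\{\delta,\eta\}^2,\qquad \delta\asymp\eta .\tag{19}$$

The two cases above now give $t\dot M\le-c\,(M-m_*)$ almost everywhere. Hence $\delta\le Ct^{-c}$, where we may take $c<1$.

The equation for $u$ then yields $u=\frac43m_*+O(t^{-c})$. Equations (18) and (19) give $t\dot\delta\le-\delta+Ct^{-c}\delta$. Integrating, we conclude that

$$\delta+\eta+(T-T_*)+|FU-m_*|\le C/t.\tag{20}$$

**The metric functions.** By (15), $t^{1/2}W$ is nondecreasing. By (15), (16) and (20),

$$\frac{d}{dt}\left(t^{1/2}mW\right)=\frac{\mathcal E-4\mathcal E_0}{2t^{1/2}}\le\frac C{t^2}\;t^{1/2}mW.$$

Therefore $W\asymp t^{-1/2}$ and $\mathcal E\le Ct^{-3/2}$. The constraint (9) then bounds the oscillation of $\ln\nu$ on each slice:

$$\operatorname{osc}\ln\nu\le2t\mathcal E/F\le Ct^{-1/2}.\tag{21}$$

Let $L=\oint1$. The ratio $W/L$ is an average of $\nu$, and $\dot L=2tFUW$. Although $U$ may be negative, we always have $FU\ge-\eta$. Using (21) and (15),

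$$\frac{\dot L}{L}\ge-2t\eta\max\nu\ge-\frac{Ct}{W}\oint\nu\varepsilon=-\frac C2\,\frac{d}{dt}\ln(t^{1/2}W).$$

Thus $L\ge c$. By (20), $FU\ge m_*/2$ after a bounded time, so $L\asymp t^{3/2}$ and $\nu\asymp t^{-2}$.

Returning to (15), we get

$$0\le\frac{d}{dt}\ln(t^{1/2}W)\le Ct^{-2}.\tag{22}$$

Integration of $\dot L=2tFUW$ now gives $L=\frac43m_*t^2W+O(t^{1/2})$. Together with (21) and $\dot b=\kappa b$, this proves

$$\nu=\frac{3+O(t^{-1/2})}{4m_*t^2},\qquad \kappa=\frac3{2t}+O(t^{-3/2}),\qquad b\asymp t^{3/2}.\tag{23}$$

The bounds (20)–(23) hold for every admissible $f$ and all data, for as long as the solution exists.

## V. Physical and geometrical properties of the solutions

### A. Energy of the inhomogeneities

We pass to the time $\tau=-2t^{-1/2}$, which ranges over a *bounded* interval, and denote $d/d\tau$ by a prime. In Sects. V A–V C we also rescale

$$Z\to t^{3/2}Z,\qquad b\to t^{-3/2}b,$$

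and define $\partial$, $D$, $\oint$ and $\|\cdot\|$ with the new $b$. The symbols $\varepsilon$, $\kappa$, $\nu$ and $W$ keep their meaning. Set

$$\mu=t^{1/2},\qquad k=t^{3/2}\left(\kappa-\frac3{2t}\right),\qquad \omega=t^{3/2}W .$$

By Sect. IV B, we have $b\asymp1$, $\|Z\|+|k|+|t\kappa|\le C$, $\omega\asymp\mu^2$ and $|\omega'|\le C\mu\omega$. The equations become

$$\begin{aligned}D_\tau P&=F^2DQ-(k+\mu)P,& D_\tau Q&=DP-kQ,\\ X'&=F\partial Y-(k+\mu)X,& Y'&=F\partial X-kY,\end{aligned}\tag{24}$$

$$b'=kb,\qquad \partial\ln\nu=\mu^{-1}(P\cdot Q+2XY),\qquad \partial k=t\kappa\,(P\cdot Q+2XY).\tag{25}$$

We measure the inhomogeneity by

$$J=\|Q\|^2+\|Y\|^2+\|DP\|^2+\|DQ\|^2+\|\partial X\|^2+\|\partial Y\|^2 .$$

It vanishes exactly for Bianchi type-I data.

Differentiating (24) in space, we obtain

$$D_\tau DP=F^2D^2Q-(2k+\mu)DP+\mathcal R,\qquad D_\tau DQ=D^2P-2k\,DQ+\mathcal R,\tag{26}$$

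and analogous equations for $\partial X$ and $\partial Y$. Each remainder $\mathcal R$ comes from $\partial k$ and from the curvature of the hyperbolic plane. It satisfies $|\mathcal R|\le C|Z|^2(|Q|+|Y|)$.

The one-dimensional Sobolev inequality gives $\|Z\|_\infty^2\le C(1+\sqrt J)$. Since $\|Q\|+\|Y\|\le C\min\{1,\sqrt J\}$, we get

$$\|\mathcal R\|\le C\sqrt J.\tag{27}$$

It remains to deal with $F'$. Put

$$h=\oint Q\cdot DP,\qquad \Delta=\|DP\|^2-F^2\|DQ\|^2,\qquad \alpha=\varphi_\Gamma/\omega .$$

Then $|h|\le C\sqrt J$, $|\Delta|\le CJ$ and $\mu|\alpha|\le C$. In the rescaled variables, $\Gamma=\|Q\|^2/\omega$ and $\bar\rho=(\|X\|^2+\|Y\|^2)/2\omega$. Equation (24) gives $\Gamma'=2h/\omega+O(1)$ and $\bar\rho\,'=O(1)$. Hence

$$\left(\frac1F\right)'=2\alpha h+O(1),\qquad \alpha'=\frac{2\varphi_{\Gamma\Gamma}}{\omega^2}\,h+O(1).\tag{28}$$

Using (26), (27) and integration by parts, we find

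$$h'=\Delta-\mu h+O(\sqrt J),$$

$$\left(\frac{\|DP\|^2}{F}+F\|DQ\|^2\right)'\le\left(\frac1F\right)'\Delta+CJ\le2\alpha h\Delta+CJ .$$

The term $2\alpha h\Delta$ also occurs in $(\alpha h^2)'$. Following [16, 17], we cancel it by defining

$$E=\frac{\|DP\|^2}{F}+F\|DQ\|^2-\alpha h^2+\|Q\|^2+\|Y\|^2+\|\partial X\|^2+\|\partial Y\|^2 .$$

By the Cauchy–Schwarz inequality, $\alpha h^2\le\max\{\Gamma\varphi_\Gamma,0\}\|DP\|^2$. The second formula in (14) therefore shows that $E\asymp J$, with no smallness assumption.

The sum of the last four terms of $E$ has derivative at most $CJ$, by (24)–(27). Combining these estimates with (28), we arrive at

$$E'\le CE-\frac{2\varphi_{\Gamma\Gamma}}{\omega^2}\,h^3\le C\left(E+E^{3/2}\right).\tag{29}$$

### B. Global existence and isotropization

Suppose that $J$ is bounded on $[t_0,t_+)$. In this subsection the constants may depend on the solution. Then $\|Z\|_\infty$ is bounded, and so is $F'$, by (28).

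We write (24) in the global frame of Sect. IV A and apply $\partial^j$, using $[\partial_\tau,\partial]=-k\partial$. By (25), for $i\ge1$ the function $\partial^ik$ is a polynomial in $Z$ and its derivatives. Its coefficients are bounded, and each monomial contains at most $i-1$ derivatives. The terms containing $\mu$ have a favourable sign.

Moser's product inequality therefore gives $J_j'\le C_jJ_j$ for the symmetrized energy $J_j\asymp\sum_{i\le j}\|\partial^iZ\|^2$. Since $\tau$ has a bounded range, every $J_j$ is bounded. Equations (25) then bound $Z$, $\ln b$ and $\ln(t^2\nu)$ in every $C^j(S^1)$. The continuation criterion gives $t_+=\infty$.

All the following estimates hold in every $C^j(S^1)$. We have $\varepsilon=O(t^{-3})$, so (8) and (20) give

$$\partial_t\left(t^{-1/2}/\nu\right)=2t^{1/2}(FU-\varepsilon/\nu)=2t^{1/2}\left(m_*+O(1/t)\right).$$

Thus $1/\nu=\frac43m_*t^2(1+O(1/t))$. Using (8) again,

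$$N=\frac{1+O(1/t)}{2H_*t},\qquad \frac{\dot A}{A}=\frac1{2t}+O(t^{-2}).$$

Equation (24) gives $(tP)'=O(t)$. Hence $P=O(t^{-1/2})$, which means $\dot\Phi=O(t^{-2})$. There is therefore a smooth metric $\hat g$ on the torus such that

$$g=-\frac{1+O(1/t)}{4H_*^2t^2}\,dt^2+t\left(\hat g+O(1/t)\right).\tag{30}$$

The directional Hubble parameters are $\dot A/(NA)$ and $(1\pm t|\dot\Phi|)/(2tN)$. The mean scale factor is $a=(tA)^{1/3}\asymp t^{1/2}$. Using also (11) and (20), we obtain

$$H_i=H_*+O(a^{-2}),\quad T=T_*+O(a^{-2}),\quad \rho=O(a^{-2}),\quad \lambda_x=O(a^{-1}).\tag{31}$$

The rate for $T$ is optimal. If $\psi$ has a nonzero period around the $x$-circle, this period is conserved and $\|Y\|\ge c$. Equation (12) then gives $T-T_*\ge c\,a^{-2}$. For homogeneous solutions the rate is $a^{-6}$.

To prove completeness, consider a future-directed causal geodesic with affine parameter $s$. Let $p=N\,dt/ds$, and let $v$ be the spatial part of its tangent, so that $|v|\le p$. With $K$ the second fundamental form of the slices,

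$$dp/ds=-K(v,v)-p\,v(\ln N).$$

By (31), $K$ is positive at late times. Equation (9) then gives

$$\frac{d\ln p}{dt}\le\frac{|N_x|}{A}=O(t^{-2}).\tag{32}$$

Thus $p$ is bounded, and $s=\int N\,dt/p$ diverges.

### C. Perturbation and stability

We now use (29) to show that $J$ is bounded in four situations.

*Near Bianchi type-I.* Any expanding Bianchi type-I solution with a diagonal tetrad belongs to our class. Indeed, $(\sum H_i)^2=T+\sum H_i^2>H_1^2$, so $H_2+H_3>0$. Such a solution has $J=0$. If $J(t_0)$ is small, integration of (29) over the bounded $\tau$-interval gives $J(t)\le CJ(t_0)$.

*Plane symmetry.* Here $P=Q=0$, so $h=0$ and $E'\le CE$.

*Born–Infeld gravity.* For (5), a direct calculation gives $\Theta=T_1F-c_0/2$. Equation (12) then has the explicit solution

$$\varphi=\frac1F=\frac{2T_1-\Gamma}{c_0+2\bar\rho}.\tag{33}$$

Thus $\varphi_{\Gamma\Gamma}=0$, and $E'\le CE$ for all data. A wave speed whose inverse is affine in $\|Q\|^2$ is exactly Pokhozhaev's exceptional case of the Kirchhoff equation [16].

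*Near any solution with bounded $J$.* Suppose that $E\le\bar E$ for some solution. All data sufficiently close to its data in $H^2$ share the constant in (29). Choose $\tau_1<0$ so close to $0$ that the solution of $E'=C(E+E^{3/2})$ with value $\bar E+1$ at $\tau_1$ stays finite on $[\tau_1,0]$. By continuous dependence, nearby solutions reach $\tau_1$ with $E\le\bar E+1$. They therefore have bounded $J$ as well.

Together with Sect. V B, this proves our main result.

**Theorem 1.** *Let $f$ be admissible. There is a set $\mathcal U$ of smooth Gowdy initial data, open in the $H^2$ topology of $(Z,\ln b,\ln\nu)$, with the following property. Each datum in $\mathcal U$ determines, uniquely within the symmetry class, a metric and scalar field for all $t\ge t_0$. This spacetime is future causally geodesically complete and satisfies (30) and (31). Moreover:*

*(a) $\mathcal U$ contains all expanding Bianchi type-I data, and near them $J(t)\le CJ(t_0)$ for all $t\ge t_0$.*

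*(b) $\mathcal U$ contains all plane-symmetric data.*

*(c) For the Born–Infeld model (5), $\mathcal U$ contains all Gowdy data.*

The proof of (c) also applies to $f=T+2\Lambda$, where large-data isotropization is already known [12, 13].

### D. The law q = −1 + βH

The expansion law of [4] integrates to $1/H=\beta\ln a$. It has $H\to0$, so it requires a separate argument. We return to the unscaled variables.

Fix $\beta,\rho_0,c_2>0$ and put $\zeta=6\sqrt6/\beta$. Choose a smooth $\Theta$ with $\Theta_T>0$, equal to $\rho_0e^{-\zeta/\sqrt T}$ on any given bounded interval $(0,T_3]$, and equal to $T/2$ for large $T$. Define

$$f(T)=\sqrt T\left(c_2+\int_0^T\Theta(s)\,s^{-3/2}\,ds\right).\tag{34}$$

This function satisfies (3), and conditions 1 and 3 hold on $(0,\infty)$. With $H=\sqrt{T/6}$ and $T\le T_3$, we have

$$\frac1H=\frac\beta6\ln\frac{\rho_0}{\Theta}.\tag{35}$$

The isotropic solution with $\rho=\rho_0a^{-6}$ therefore obeys $q=-1+\beta H$ exactly in this range.

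Consider any plane-symmetric data. Then $\eta=F\Theta$ and $m=TF^2/2$. The function $m$ increases with $T$, from $m_*=c_2^2/8$ to infinity. For $T\le T_3$,

$$\sqrt T\,F=\frac{c_2}2+\left(1+\frac{\sqrt T}{\zeta}\right)\frac{\Theta}{\sqrt T}.$$

Hence $\delta/\eta\to1$ as $T\to0$. On bounded ranges of $T$ we have $\delta\asymp\eta$ and $F\ge c$.

The Lyapunov argument of Sect. IV B needs only these facts. It shows that $T$ is bounded above and that $\delta\le Ct^{-c}$. Since $4m/u\to3$ and $\delta/\eta\to1$, Eq. (18) improves this to $\delta+\eta\le Ct^{-3/4}$. Repeating the steps after (20) with this rate, we get

$$W\asymp t^{-1/2},\qquad b\asymp t^{3/2},\qquad \nu=\frac{3+O(t^{-1/4})}{4m_*t^2},\qquad \kappa=\frac3{2t}+O(t^{-5/4}).$$

The quantity $\Sigma=\|X\|^2+\|Y\|^2$ is positive and satisfies

$$\dot\Sigma=-\oint\kappa(X^2+Y^2)-\frac2t\|X\|^2 .$$

Thus $ct^{-7/2}\le\Sigma\le Ct^{-3/2}$. Since $\Theta=\Sigma/2W$,

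$$c\,t^{-3}\le\Theta\le C\,t^{-1}.\tag{36}$$

In particular, $T$ stays away from zero on finite intervals, and $F=O(\ln t)$ at late times.

Next, (10) gives

$$(\partial_t\mp F\partial)(X\pm Y)=-\kappa(X\pm Y)-X/t .$$

The last term has a favourable sign for whichever of $X\pm Y$ has the larger modulus. Hence $\max(|X|+|Y|)\le Ct^{-3/2}$. The higher-order estimates of Sect. V B now apply on every finite interval, and $F'$ does not enter them because $Q=0$. So $t_+=\infty$.

Equation (8) gives $t\dot A/A\to1/2$. Also $1/(2tN)=H(1+o(1))$, since $F=\sqrt{2m/T}$. Thus every $H_i/H$ tends to $1$, and $a\asymp t^{1/2}$. The argument of (32) proves completeness, now with $N\ge c/t$ and $|N_x|/A=O(t^{-2}\ln t)$.

Both ends of (36) are attained. Homogeneous solutions have $Y=0$, which gives $\Theta\asymp t^{-3}$. If instead the conserved period $\oint Y$ is nonzero, then $\Sigma\ge(\oint Y)^2/L$, which gives $\Theta\asymp t^{-1}$.

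Data of the second kind lie arbitrarily close to the isotropic solution. With $b$ constant and $x$ of period $2\pi$, take

$$X=X_0(1+\xi\cos x),\qquad Y=\xi X_0\left(\cos x-\tfrac12\xi\right).$$

Then $\oint XY=0$, so (9) is solvable, while $\oint Y\neq0$ for every $\xi\ne0$. Inserting the two rates in (35), we obtain the following result.

**Theorem 2.** *For the model (34), every plane-symmetric solution is global to the future, is future causally geodesically complete, and has $H_i/H\to1$ uniformly. Homogeneous solutions satisfy*

$$1/H=\beta\ln a+O(1).$$

*There are smooth perturbations of the isotropic solution, arbitrarily small in every $C^j$ norm, for which*

$$1/H=\tfrac13\beta\ln a+O(1).$$

## VI. Discussions and conclusions

We have extended the stability analysis of [4] from linear homogeneous perturbations in a theory with linear $f$ to nonlinear inhomogeneous perturbations in $f(T)$ gravity. The results are as follows.

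- In Gowdy symmetry the metric has a well-posed initial value problem. The periodicity of the boost supplies the averaged Friedmann equation (12). Without this periodicity, $T(t)$ would be undetermined.
- For every admissible $f$, every expanding Bianchi type-I solution is nonlinearly stable to the future within this class.
- Plane-symmetric data of any size approach de Sitter expansion. In Born–Infeld gravity, so do gravitational waves of any amplitude.
- Inhomogeneities can slow the decay of $T-T_*$ from $a^{-6}$ to $a^{-2}$.
- In the model (34), isotropization is stable but the coefficient $\beta$ is not. A homogeneous stability test cannot detect this.

The results have three limitations. First, they assume two commuting Killing fields on the torus, so they do not resolve the general Cauchy problem discussed in [10]. Second, the matter is a massless scalar field. Sect. V D reproduces the expansion law of [4], but not the fluid used there. Third, for a general admissible $f$ and large gravitational waves we have the bounds (20)–(23) but no proof of global existence. The obstruction is the cubic term in (29), which is also present for general Kirchhoff equations [17]; see [21] on blow-up for such equations.

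## References

[1] R. Ferraro and F. Fiorini, Phys. Rev. D **75**, 084031 (2007).

[2] G. R. Bengochea and R. Ferraro, Phys. Rev. D **79**, 124019 (2009).

[3] S. Bahamonde et al., *Teleparallel gravity: from theory to cosmology*, arXiv:2106.13793.

[4] M. Koussour and M. Bennai, *Stability analysis of anisotropic Bianchi type-I cosmological model in teleparallel gravity*, arXiv:2203.05964.

[5] A. Paliathanasis, J. Levi Said and J. D. Barrow, *Stability of the Kasner universe in f(T) gravity*, arXiv:1709.03432.

[6] M. A. Skugoreva and A. V. Toporensky, *Anisotropic cosmological dynamics in f(T) gravity in the presence of a perfect fluid*, arXiv:1907.12538.

[7] A. Golovnev and M. M. Hemida, *More on Bianchi I spacetimes and f(T) gravity*, arXiv:2508.15322.

[8] K. Izumi and Y. C. Ong, *Cosmological perturbation in f(T) gravity revisited*, arXiv:1212.5774.

[9] V. Danieli and A. De Felice, *f(T) gravity: background dependence and propagating degrees of freedom*, arXiv:2502.07890.

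[10] Y. C. Ong, K. Izumi, J. M. Nester and P. Chen, arXiv:1303.0993; P. Chen, K. Izumi, J. M. Nester and Y. C. Ong, arXiv:1412.8383.

[11] R. M. Wald, Phys. Rev. D **28**, 2118 (1983).

[12] H. Andréasson and H. Ringström, *Proof of the cosmic no-hair conjecture in the T³-Gowdy symmetric Einstein–Vlasov setting*, arXiv:1306.6223.

[13] K. Radermacher, *On the cosmic no-hair conjecture in T²-symmetric non-linear scalar field spacetimes*, arXiv:1712.01801.

[14] B. K. Berger, P. T. Chruściel, J. Isenberg and V. Moncrief, Ann. Phys. **260**, 117 (1997).

[15] A. Awad, A. Golovnev, M.-J. Guzmán and W. El Hanafy, *Revisiting diagonal tetrads: new black hole solutions in f(T) gravity*, arXiv:2207.00059.

[16] S. I. Pokhozhaev, Differ. Uravn. **21**, 101 (1985).

[17] C. Boiti and R. Manfrin, *Notes on a paper of Pokhozhaev*, arXiv:2304.11673.

[18] R. S. Palais, Commun. Math. Phys. **69**, 19 (1979).

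[19] R. Ferraro and F. Fiorini, *The remnant group of local Lorentz transformations in f(T) theories*, arXiv:1412.3424.

[20] T. Kato, Arch. Rational Mech. Anal. **58**, 181 (1975); A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables* (Springer, 1984), Ch. 2.

[21] M. Ghisi and M. Gobbino, *Billiards, refraction, and blow-up for Kirchhoff equations*, arXiv:2609.14502.
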